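\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of the Recurrence--Transience Threshold for Elephant Random Walks with Two Memory Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saha's elephant random walk with two memory channels is recurrent when its memory parameter $p$ is at most $11/16$, and transient otherwise. This was established by Ngoc [arXiv:2609.06641], completing work of Maulik, Roy and Sadhukhan [arXiv:2509.10225]. The known proof combines stochastic approximation, couplings with the classical elephant random walk, and limit theorems for both walks. We give a short proof that uses only textbook facts about martingales. It covers every $p\in(0,1)$, including the critical value. One further page recovers the rate of escape in the transient regime.
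\end{abstract}

\tableofcontents

\section{Introduction}

The elephant random walk (ERW) of Sch\"utz and Trimper~\cite{ST} moves on $\mathbb Z$ by recalling one of its earlier steps, chosen uniformly at random. It copies that step with probability $q$ and takes the opposite step otherwise. Its position $E_n$ therefore satisfies
\[
 \E(E_{n+1}-E_n\mid E_1,\dots,E_n)=(2q-1)\frac{E_n}{n},
\]
and it becomes superdiffusive once the coefficient $2q-1$ exceeds $1/2$. Limit theorems were obtained through urns by Baur and Bertoin~\cite{BB}, and through martingales by Bercu~\cite{Bercu} and by Coletti, Gava and Sch\"utz~\cite{CGS}.

The same value of the coefficient separates recurrence from transience; see Coletti and Papageorgiou~\cite{CP} and Qin~\cite{Qin}, who also treats higher dimensions. For more general walks with drift $\rho x/t$ at position $x$ and time $t$, Menshikov and Volkov~\cite{MV} proved recurrence for $\rho<1/2$ and transience for $\rho>1/2$, assuming bounded and uniformly nondegenerate steps. Related drifts are studied by Ngoc and Nguyen~\cite{NN}. In the model below the coefficient is random, and the variance of a step has no uniform positive lower bound.

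\subsection{The model and previous results}

The following walk is due to Saha~\cite{Saha}; our notation is that of~\cite{Ngoc}. Fix $p\in(0,1)$. The steps $X_1$ and $X_2$ are independent and uniform on $\{-1,1\}$. For $n\ge2$,
\[
 X_{n+1}:=\sgn\bigl(\sigma_{1,n+1}X_{U_{1,n+1}}+\sigma_{2,n+1}X_{U_{2,n+1}}\bigr),\qquad \sgn(0):=0.
\]
Here each index $U_{i,n+1}$ is uniform on $\{1,\dots,n\}$, and each sign $\sigma_{i,n+1}$ equals $1$ with probability $p$ and $-1$ otherwise. The indices, the signs and the first two steps are mutually independent. The two summands are called the \emph{channels}. Put
\[
 S_n:=\sum_{j=1}^nX_j,\qquad A_n:=\sum_{j=1}^nX_j^2,\qquad \F_n:=\sigma(X_1,\dots,X_n),\qquad \mu:=2p-1,
\]
so that $S_n$ is the position and $A_n$ is the number of nonzero steps. We call the walk \emph{recurrent} if almost surely $S_n=0$ infinitely often, and \emph{transient} if almost surely $S_n=0$ only finitely often.

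Maulik, Roy and Sadhukhan~\cite{MRS} deduced recurrence for $p\le11/16$ from laws of the iterated logarithm, and transience for $p>7/8$ from a law of large numbers, all obtained by stochastic approximation. Ngoc~\cite[Theorem~1.1]{Ngoc} settled the remaining interval, which gave the following classification.

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$. The ERW with two memory channels is recurrent if $p\le11/16$ and transient if $p>11/16$.
\end{theorem}

Ngoc first proves a law of large numbers for $(S_n,A_n)$. He then deletes the zero steps, controls the waiting times between the remaining ones, and couples the resulting walk with classical ERWs, to which results of~\cite{Qin} apply. The cases $p=11/16$ and $p>7/8$ are quoted from~\cite{MRS}. To our knowledge this is the only earlier proof of Theorem~\ref{thm:main}.

Our contribution is a direct proof for all $p$, contained in Sections~\ref{sec:estimates} and~\ref{sec:proof}. It needs no coupling, time change or stochastic approximation, and it quotes no result about any elephant walk. The same argument leads quickly to the rate of escape.

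\begin{theorem}\label{thm:rate}
Let $11/16<p<1$ and $\alpha:=(8p-4)/3$. The following hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p<7/8$, then $S_n/n^\alpha$ converges to a finite nonzero limit.
\item If $p=7/8$, then $\sqrt{\log n}\,|S_n|/n\to8\sqrt3/9$.
\item If $p>7/8$, then $\liminf_n|S_n|/n>0$.
\end{enumerate}
In particular, $\log|S_n|/\log n\to\min\{\alpha,1\}$.
\end{theorem}

These rates are also known. The convergence in (i), and a sharper form of (iii), are in~\cite{MRS}. The nonvanishing in (i), and a sharper form of (ii), are in~\cite[Theorems~1.2 and~1.4]{Ngoc}.

\paragraph{AI disclosure.} This manuscript, including its proofs, was produced by an AI system.

\subsection{Proof strategy}

The drift of the walk is $\gamma_nS_n/n$, where $\gamma_n=\mu(2-A_n/n)$. If $A_n/n$ is close to $2/3$, then $\gamma_n$ is close to $4\mu/3$, which equals $1/2$ at $p=11/16$. Each half of Theorem~\ref{thm:main} needs only a one-sided version of this observation.

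For recurrence, a supermartingale built from $1/(A_n-1)$ shows that $A_n/n$ is at least $2/3$ on logarithmic average, with a bounded error in the sum. It follows that $a_n=\prod_{k<n}(1+\gamma_k^+/k)$ is $O(\sqrt n)$, even at $p=11/16$. The martingale part of $S_n/a_n$ then has infinite quadratic variation, and its oscillation forces $S_n$ to change sign infinitely often.

For transience, we check that $\liminf_n\gamma_n>1/2$. The drift of $S_n^2/n$ is then eventually at least a fixed multiple of its conditional variance. The strong law for martingales gives $S_n^2/n\to\infty$.

Several ingredients have precedents. Dividing by a product such as $a_n$ is the usual martingale method for the ERW~\cite{Bercu,CGS}, where the product is deterministic. The process $S_n^2/n$ and its reciprocal are the Lyapunov functions of~\cite{MV}, where they are combined with stopping-time arguments. Finally, \cite[Section~2.2]{Ngoc} excludes $A_n/n\to0$ by playing the growth of $\log A_n$ against the bound $A_n\le n$. Lemma~\ref{lem:average} is a sharp form of that idea, with error $O(1)$ in place of $o(\log n)$.

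\medskip
\noindent\textbf{Organization.} Section~\ref{sec:estimates} proves the two one-sided estimates, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Theorem~\ref{thm:rate} is proved afterwards, in Section~\ref{sec:rate}. Section~\ref{sec:conclusion} contains closing remarks.

\section{Transition probabilities and two estimates}\label{sec:estimates}

Throughout, $n\ge2$, and sums and products over $k<n$ start at $k=2$. Asymptotic statements hold almost surely, and the constants implied by $O(\cdot)$ may be random.

\subsection{Transition probabilities and martingale tools}

Write $x_n:=S_n/n$ and $r_n:=A_n/n$, so that $|x_n|\le r_n\le1$. Given $\F_n$, the two channels are independent. Each equals $\pm1$ with probability $\pi_\pm:=(r_n\pm\mu x_n)/2$, and $0$ with probability $1-r_n$. Hence
\begin{equation}\label{eq:transition}
 \Pp(X_{n+1}=\pm1\mid\F_n)=\pi_\pm\bigl(\pi_\pm+2(1-r_n)\bigr).
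\end{equation}
The difference and the sum of these two probabilities are
\begin{align}
 \E(X_{n+1}\mid\F_n)&=\gamma_nx_n,\qquad\text{where }\gamma_n:=\mu(2-r_n),\label{eq:drift}\\
 Q_n:=\E(X_{n+1}^2\mid\F_n)&=2r_n-\frac32r_n^2+\frac{\mu^2}{2}x_n^2.\label{eq:Q}
\end{align}
Let $\varepsilon:=\min\{p,1-p\}$. Since $\pi_\pm\ge\varepsilon r_n$, both probabilities in \eqref{eq:transition} are at least $\varepsilon^2r_n$. One of the values $\pm1$ lies at distance at least $1$ from the conditional mean, so
\begin{equation}\label{eq:variance}
 Q_n\ge\Var(X_{n+1}\mid\F_n)\ge\varepsilon^2r_n.
\end{equation}

For a martingale $M$ with $\E M_n^2<\infty$ for each $n$, let $\langle M\rangle_n:=\sum_{k<n}\Var(M_{k+1}\mid\F_k)$. The only results we quote are the following.
\begin{enumerate}[label=(M\arabic*)]
\item A nonnegative supermartingale converges almost surely to a finite limit \cite[\S11.7]{Williams}.
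\item Almost surely, $M_n$ converges on $\{\langle M\rangle_\infty<\infty\}$, and $M_n/\langle M\rangle_n\to0$ on $\{\langle M\rangle_\infty=\infty\}$ \cite[\S\S12.13--12.14]{Williams}. In particular, $M_n=o(T_n)$ whenever $T_n\to\infty$ and $\langle M\rangle_n=O(T_n)$.
\item If the increments of $M$ are bounded by a constant and $\langle M\rangle_\infty=\infty$ almost surely, then $\liminf_nM_n=-\infty$ and $\limsup_nM_n=+\infty$ almost surely. Indeed, $M$ does not converge by \cite[\S12.13]{Williams}, so it oscillates in this way by \cite[Theorem~4.3.1]{Durrett}.
\end{enumerate}

\subsection{The proportion of nonzero steps}

We bound $r_n$ first from below, on average, and then from above.

\begin{lemma}\label{lem:average}
For every $p\in(0,1)$, almost surely,
\[
 \sum_{k<n}\frac{r_k}{k}\ge\frac23\log n-O(1).
\]
\end{lemma}

\begin{proof}
We have $A_n\ge2$, and $A_{n+1}-A_n$ is conditionally Bernoulli with parameter $Q_n$. Therefore
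\[
 \E\Bigl(\frac1{A_{n+1}-1}\Bigm|\F_n\Bigr)=\frac{1-Q_n}{A_n-1}+\frac{Q_n}{A_n}
 =\frac{1-Q_n/A_n}{A_n-1}\le\frac{e^{-Q_n/A_n}}{A_n-1}.
\]
Thus $(A_n-1)^{-1}\exp\bigl(\sum_{k<n}Q_k/A_k\bigr)$ is a nonnegative supermartingale, and by (M1) it is almost surely bounded. Using \eqref{eq:Q} and $A_n\le n$, we get
\[
 \sum_{k<n}\frac1k\Bigl(2-\frac32r_k\Bigr)\le\sum_{k<n}\frac{Q_k}{A_k}\le\log n+O(1).
\]
Since $\sum_{k<n}1/k=\log n+O(1)$, this is the claim.
\end{proof}

\begin{lemma}\label{lem:coefficient}
If $p>11/16$, then $\liminf_n\gamma_n>1/2$ almost surely.
\end{lemma}

\begin{proof}
The hypothesis says that $\mu>3/8$. If $\mu>1/2$, then $\gamma_n\ge\mu>1/2$ for all $n$. Suppose now that $3/8<\mu\le1/2$. By (M2) with $T_n=n$,
\begin{equation}\label{eq:cesaro}
 x_n=\frac1n\sum_{k<n}\gamma_kx_k+o(1),\qquad r_n=\frac1n\sum_{k<n}Q_k+o(1).
\end{equation}
Since $r_k\ge|x_k|$, we have $|\gamma_kx_k|\le|x_k|-x_k^2/2$. The function $t-t^2/2$ is increasing on $[0,1]$, so the first relation shows that $\ell:=\limsup_n|x_n|$ satisfies $\ell\le\ell-\ell^2/2$. Hence $x_n\to0$.

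The maximum of $2r-\frac32r^2$ is $2/3$, so $Q_k\le2/3+x_k^2$. The second relation now gives $\limsup_nr_n\le2/3$, and therefore $\liminf_n\gamma_n\ge4\mu/3>1/2$.
\end{proof}

\section{Recurrence and transience}\label{sec:proof}

\subsection{The recurrent regime}

\begin{proposition}\label{prop:recurrence}
If $p\le11/16$, then almost surely $S_n=0$ infinitely often.
\end{proposition}

\begin{proof}
Here $\mu\le3/8$, so $\gamma_k^+:=\max\{\gamma_k,0\}\le\frac38(2-r_k)$. Define
\[
 a_n:=\prod_{k<n}\Bigl(1+\frac{\gamma_k^+}{k}\Bigr),\qquad
 M_n:=\sum_{k<n}\frac{X_{k+1}-\gamma_kx_k}{a_{k+1}}.
\]
Since $a_{k+1}\ge1$ is $\F_k$-measurable, $M$ is a martingale with increments bounded by $2$. By Lemma~\ref{lem:average},
\[
 \log a_n\le\frac38\sum_{k<n}\frac{2-r_k}{k}\le\frac12\log n+O(1),
\]
that is, $a_n^2=O(n)$. The same lemma gives $\sum_kr_k/k=\infty$, so by \eqref{eq:variance},
\[
 \langle M\rangle_\infty\ge\varepsilon^2\sum_{k\ge2}\frac{r_k}{a_{k+1}^2}=\infty.
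\]
Hence $\liminf_nM_n=-\infty$ and $\limsup_nM_n=+\infty$, by (M3).

Whenever $S_n\ge0$,
\[
 \frac{S_{n+1}}{a_{n+1}}-\frac{S_n}{a_n}=\frac{X_{n+1}-\gamma_n^+x_n}{a_{n+1}}\le M_{n+1}-M_n.
\]
If $S_n\ge0$ for all $n\ge m$, summing gives $M_n\ge M_m-S_m/a_m$ for all $n\ge m$, which contradicts $\liminf_nM_n=-\infty$. So $S_n<0$ infinitely often, and symmetrically $S_n>0$ infinitely often. As the steps lie in $\{-1,0,1\}$, the walk visits $0$ infinitely often.
\end{proof}

\subsection{The transient regime}

\begin{proposition}\label{prop:transience}
If $p>11/16$, then $S_n^2/n\to\infty$ almost surely.
\end{proposition}

\begin{proof}
Define
\[
 Z_n:=\frac{S_n^2}{n},\qquad T_n:=\sum_{k<n}\frac{Z_k+Q_k}{k+1}.
\]
By \eqref{eq:variance} and Lemma~\ref{lem:average}, $T_n\to\infty$. From the identity
\[
 (n+1)(Z_{n+1}-Z_n)=2S_nX_{n+1}+X_{n+1}^2-Z_n
\]
and from \eqref{eq:drift}--\eqref{eq:Q}, we obtain
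\begin{align*}
 \E(Z_{n+1}-Z_n\mid\F_n)&=\frac{(2\gamma_n-1)Z_n+Q_n}{n+1},\\
 \Var(Z_{n+1}\mid\F_n)&\le\frac{8S_n^2+2Q_n}{(n+1)^2}\le8\,\frac{Z_n+Q_n}{n+1}.
\end{align*}
Thus the martingale $N$ in the Doob decomposition
\[
 Z_n=Z_2+\sum_{k<n}\frac{(2\gamma_k-1)Z_k+Q_k}{k+1}+N_n
\]
satisfies $\langle N\rangle_n\le8T_n$, and (M2) gives $N_n=o(T_n)$. By Lemma~\ref{lem:coefficient}, there is a random $\delta\in(0,1]$ such that $2\gamma_k-1\ge\delta$ for all large $k$. Consequently,
\begin{equation}\label{eq:ZT}
 Z_n\ge(\delta-o(1))\,T_n\longrightarrow\infty.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:recurrence} gives recurrence for $p\le11/16$. For $p>11/16$, Proposition~\ref{prop:transience} shows that almost surely $S_n\ne0$ for all large $n$.
\end{proof}

\section{The rate of escape}\label{sec:rate}

We now expand $\log|S_n|$, as in \cite[Section~4.2]{Ngoc}, and also $\log A_n$. Eliminating the sum $\sum_kr_k/k$ between the two expansions gives a single relation that covers all three cases of Theorem~\ref{thm:rate}. We write $u_n\simeq v_n$ when $u_n-v_n$ converges to a finite limit, and $u_n\sim v_n$ when $u_n/v_n\to1$.

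\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Note that $\alpha=4\mu/3$. Set
\[
 w_n:=\frac{x_n^2}{r_n}=\frac{S_n^2}{nA_n}\le1,\qquad G_n:=\sum_{k<n}\frac{w_k}{k},\qquad b:=\frac{2\mu^3}{3}.
\]

\emph{Step 1.} By \eqref{eq:ZT}, $T_{n+1}\ge\bigl(1+\frac{\delta}{2(n+1)}\bigr)T_n$ for large $n$. So $T_n$, and hence $Z_n$, grows at least like a positive power of $n$. It follows that $S_n^{-2}$ is summable over large $n$, and so is $A_n^{-2}\le S_n^{-2}$. For large $n$,
\[
 \log|S_{n+1}|-\log|S_n|=\frac{X_{n+1}}{S_n}+O(S_n^{-2}),\qquad
 \log A_{n+1}-\log A_n=\frac{X_{n+1}^2}{A_n}+O(A_n^{-2}).
\]
By (M2), the martingales with increments $\1_{\{S_n\ne0\}}(X_{n+1}-\gamma_nx_n)/S_n$ and $(X_{n+1}^2-Q_n)/A_n$ converge. Hence $\log|S_n|\simeq\sum_{k<n}\gamma_k/k$ and $\log A_n\simeq\sum_{k<n}Q_k/A_k$, that is,
\begin{equation}\label{eq:logs}
 \log|S_n|\simeq\mu\sum_{k<n}\frac{2-r_k}{k},\qquad
 \log r_n\simeq\sum_{k<n}\frac1k\Bigl(1-\frac32r_k+\frac{\mu^2}{2}w_k\Bigr).
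\end{equation}
Eliminating $\sum_{k<n}r_k/k$ gives $\log S_n^2\simeq\alpha\log(n^2r_n)-bG_n$. Thus, for some random $K\in(0,\infty)$,
\begin{equation}\label{eq:master}
 w_ne^{bG_n}\sim K(n^2r_n)^{\alpha-1}.
\end{equation}

\emph{Step 2.} Fix $\rho\in(0,2/3)$, and let $m=m(n)$ be the last time up to $n$ at which $r_m\ge\rho$. By Lemma~\ref{lem:average}, $m(n)\to\infty$. In the second sum of \eqref{eq:logs}, the terms with $m<k<n$ are positive and the term with $k=m$ is $o(1)$. Hence $\log r_n\ge\log r_m-o(1)\ge\log\rho-o(1)$, and therefore $\liminf_nr_n\ge2/3$. Since \eqref{eq:cesaro} holds for every $p$ and $Q_k\le2/3+x_k^2$, we also see that $x_n\to0$ implies $r_n\to2/3$.

\emph{Step 3.} As $w_n/n\to0$, relation \eqref{eq:master} gives
\[
 e^{bG_{n+1}}-e^{bG_n}\sim\frac{b\,w_ne^{bG_n}}{n}\sim bK\,n^{2\alpha-3}r_n^{\alpha-1}.
\]
We sum this over $n$, using that $r_n$ stays away from $0$.

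If $p<7/8$, then $\alpha<1$ and $G_n$ converges. By \eqref{eq:master}, $S_n^2\sim K'(n^2r_n)^\alpha$ with $K'\in(0,\infty)$. Hence $x_n\to0$ and $r_n\to2/3$. The sign of $S_n$ is eventually constant by transience, so (i) follows.

If $p=7/8$, then $\alpha=1$, $b=9/32$ and $e^{bG_n}\sim bK\log n$. By \eqref{eq:master}, $w_n\sim1/(b\log n)$. Again $x_n\to0$ and $r_n\to2/3$, so $x_n^2\log n=r_nw_n\log n\to64/27$. This is (ii).

If $p>7/8$, then $\alpha>1$ and $e^{bG_n}=O(n^{2\alpha-2})$. By \eqref{eq:master}, $\liminf_nw_n>0$. Since $x_n^2=r_nw_n$, this gives (iii).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The threshold $p=11/16$ follows from two one-sided bounds on the proportion of nonzero steps, together with the Doob decompositions of $S_n/a_n$ and $S_n^2/n$. The critical value needs no separate treatment, because the error in Lemma~\ref{lem:average} is bounded. We have not reproved the finer expansions at $p=7/8$ in \cite[Theorem~1.4]{Ngoc}.

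The arguments of Section~\ref{sec:proof} use the model only through the form $\gamma_nS_n/n$ of the drift, the size of the steps, and the estimates of Section~\ref{sec:estimates}. It would be interesting to find analogous estimates for Saha's walks with three or more channels.

\end{document}
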